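\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Fp}{\mathbf F_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\tA}{\widetilde A}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{The Artin-Schreier DGA and the universal pro-$p$ covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and convention}

\subsection{Introduction}
The following theorem is due to T.~Terasoma, who states it for irreducible
schemes \cite[Theorem 4.1 and Corollary 4.4]{T1}.

\begin{theorem}\label{main}
Let $X$ be a connected separated scheme of finite type over $\Fp$, let
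$x\in X(\Fp)$, and let $\bar x$ be a geometric point over $x$. Let $A$ be the
Artin-Schreier DGA of a finite affine open covering of $X$, augmented by $x$,
and let $H$ be the zeroth cohomology of its reduced bar complex.
\begin{enumerate}
\item The coalgebra $H$ is isomorphic to $\Fp[[\pi_1(X,\bar x)]]^*$.
Equivalently, $H^*$ and $\Fp[[\pi_1(X,\bar x)]]$ are isomorphic profinite
algebras.
\item The category of finite dimensional $H$-comodules is equivalent to the
category of unipotent smooth \'etale $\Fp$-sheaves of finite rank on $X$.
\end{enumerate}
\end{theorem}

The completion in (1) is taken at the augmentation ideal. Thus
$\Fp[[\pi_1(X,\bar x)]]^*$ is the coalgebra $C(G,\Fp)$ of locally constant
functions on the maximal pro-$p$ quotient $G$ of $\pi_1(X,\bar x)$ (see
Section~\ref{appendix}). For $X=\Spec R$ with the trivial covering,
$A=R\oplus R\xi$, where
\[
\deg\xi=1,\qquad \xi^2=0,\qquad \xi u=u^p\xi,\qquad du=(u^p-u)\xi
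\qquad(u\in R).
\]
In general $A$ is the \v Cech complex of these algebras.

The proof in \cite{T1} links $A$ by quasi-isomorphisms to a limit of \v Cech
algebras over all \'etale coverings. It then identifies comodules with
nilpotent connections by \cite[Theorem 7.6]{T2}, converts connections into
descent data, and deduces (1) from (2) by Tannakian duality. We know of no
other proof in the literature.

In this paper we prove (1) directly, with none of these steps. Let $\tA$ be
the Artin-Schreier DGA of the universal pro-$p$ covering of $X$, and let
$B(A,N)$ be the bar complex with coefficients in an $A$-module $N$. Evaluation
at points over $\bar x$ gives two maps
\[
H=H^0(B(A,\Fp))\xleftarrow{\ \alpha\ }H^0(B(A,\tA))
\xrightarrow{\ \beta\ }C(G,\Fp).
\]
The map $\alpha$ is bijective because $H^0(\tA)=\Fp$ and $H^1(\tA)=0$. The map
$\beta$ is bijective because $\tA$ is a union of iterated extensions of the
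module $A$, whose bar complex is a resolution of $\Fp$. A short computation
shows that $\beta\alpha^{-1}$ respects coproducts. The proof takes up
Sections~\ref{bar} and~\ref{AS}. It uses only the Galois theory of finite
\'etale coverings, the K\"unneth formula and the five lemma.

Terasoma also constructs a homotopy shuffle product on the bar complex, and
\cite[Theorem 5.7]{T1} asserts that it induces the product of $C(G,\Fp)$. In
Section~\ref{shuffle} we obtain this product on $H^0$ without higher
homotopies, and prove the Hopf algebra isomorphism over $\overline{\mathbf F}_p$.
Over $\Fp$ the assertion needs a correction. We show in Section~\ref{descent}
that $\Spec H$ is the inner form of $G$ defined by the Frobenius element of
$x$, and that this form is non-constant already for the affine line.
Theorem~\ref{main} is unaffected, and $G$ is still recovered, as the group of
$\overline{\mathbf F}_p$-points of $\Spec H$.

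Theorem~\ref{main} is an analogue of Chen's $\pi_1$ de Rham theorem \cite{C}.
Versions for simplicial cochains and for the continuous cochains of a pro-$p$
group are due to Gadish \cite{G} and to P\'al and Quick
\cite[Theorem 7.18]{PQ}; we use neither. The argument for $\beta$ is borrowed
from topology. It is the d\'evissage behind the convergence of the
Eilenberg-Moore spectral sequence for nilpotent actions (Dwyer \cite{D}; see
also \cite[Lecture 23]{L}), applied to the universal covering. The functor
$M\mapsto(\tA\otimes M)^G$ that appears in it is a \v Cech form of Katz's
correspondence \cite[4.1.1]{K}. The product in Section~\ref{shuffle} is the
quasi-shuffle product of \cite{NR,H}, and products on bar complexes of cochains
go back to Baues \cite{B}.

\subsection{Convention}
Let $k$ be a field. A DGA over $k$ is associative and unital. DGAs and their
coefficient modules are concentrated in degrees $\geq0$, and differentials have
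degree $1$. A DGA is \emph{connected} if $H^0=k$. Actions of profinite groups
are discrete. For a profinite group $G$, we write $C(G,k)$ for the Hopf algebra
of locally constant functions $G\to k$, with $(\Delta f)(h,g)=f(hg)$. We put
$K=\overline{\mathbf F}_p$.

\section{Bar complex and pro-$p$ groups}\label{bar}

\subsection{The bar complex with coefficients}
Let $A$ be a DGA with augmentation $\epsilon:A\to k$, let
$\bar A=\ker\epsilon$, and let $N$ be a left dg $A$-module. We set
\[
B(A,N)=\bigoplus_{n\geq0}\bar A[1]^{\otimes n}\otimes N.
\]
A word $[a_1|\cdots|a_n]m$ has length $n$ and degree $\nu_n+\deg m$, where
$\nu_i=\sum_{j\leq i}(\deg a_j-1)$. The differential is
\begin{align*}
D[a_1|\cdots|a_n]m={}&\sum_{i=1}^{n}(-1)^{\nu_{i-1}}[\cdots|da_i|\cdots]m
+\sum_{i=1}^{n-1}(-1)^{\nu_i}[\cdots|a_ia_{i+1}|\cdots]m\\
&+(-1)^{\nu_n}\bigl([a_1|\cdots|a_n]dm+[a_1|\cdots|a_{n-1}]a_nm\bigr),
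\end{align*}
where the last term is omitted for $n=0$. Up to the choice of signs, $B(A,k)$
is the reduced bar complex of \cite{T1}. The functor $B(A,-)$ is exact and
preserves directed unions. Cutting words defines a chain map
\begin{gather*}
\Delta:B(A,N)\to B(A,k)\otimes B(A,N),\\
[a_1|\cdots|a_n]m\mapsto\sum_{i=0}^n[a_1|\cdots|a_i]\otimes[a_{i+1}|\cdots|a_n]m.
\end{gather*}

\begin{lemma}\label{basic}
\begin{enumerate}
\item The map $B(A,A)\to k$ given by $\epsilon$ in length zero, and by $0$ in
positive length, is a quasi-isomorphism.
\item If $A$ is connected and $H^i(N)=0$ for $i<q$, then $H^i(B(A,N))=0$ for
$i<q$.
\item Let $A$ be connected, and let $e:N\to k$ be a map of dg $A$-modules
that is bijective on $H^0$. If $H^1(N)=0$, then $e$ induces a bijection
$H^0(B(A,N))\to H^0(B(A,k))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A contracting homotopy sends $w=[a_1|\cdots|a_n]m$ to
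\[
(-1)^{\deg w-1}[a_1|\cdots|a_n|m-\epsilon(m)]1.
\]

(2) The filtration by length is increasing and exhaustive, with quotients
$\bar A[1]^{\otimes n}\otimes N$. Since $H^0(\bar A)=0$, the K\"unneth formula
shows that these have no cohomology in degrees $<q$.

(3) The map $e$ is surjective, and $H^i(\ker e)=0$ for $i<2$. Apply (2) to
$\ker e$ and use the long exact sequence.
\end{proof}

For connected $A$, part (2) shows that $B(A,N)$ has no cohomology in negative
degrees. So $\Delta$ makes $H^0(B(A,k))$ a coalgebra and $H^0(B(A,N))$ a left
comodule over it.

\subsection{Comparison with functions on a pro-$p$ group}
Let $k$ have characteristic $p$. Let a pro-$p$ group $G$ act on a DGA $\tA$,
and put $A=\tA^G$. We consider two conditions.
\begin{itemize}
\item[(a)] $H^0(\tA)=k$ and $H^1(\tA)=0$.
\item[(b)] The functor $M\mapsto(\tA\otimes M)^G$ is exact on finite
dimensional $k[G]$-modules.
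\end{itemize}
Condition (a) implies that $A$ is connected. Let $e:\tA\to k$ be a linear map
that vanishes in positive degrees and satisfies
\begin{equation}\label{e}
e(1)=1,\qquad e(au)=e(a)e(u)\quad(a\in A,\ u\in\tA).
\end{equation}
Then $\epsilon=e|_A$ is an augmentation, and $e$ is a map of dg $A$-modules.
Let $\eta:B(A,\tA)\to k$ be the chain map equal to $e$ in length zero and to
$0$ in positive length. The group $G$ acts on $B(A,\tA)$ through $\tA$. We
define
\[
H^0(B(A,k))\xleftarrow{\ \alpha\ }H^0(B(A,\tA))\xrightarrow{\ \beta\ }C(G,k)
\]
by letting $\alpha$ be induced by $e$ and putting $\beta(P)(g)=\eta(gP)$.

\begin{theorem}\label{comparison}
If {\rm(a)} and {\rm(b)} hold, then $\alpha$ and $\beta$ are bijective, and
$\Phi=\beta\alpha^{-1}$ is an isomorphism of coalgebras.
\end{theorem}

\begin{proof}
The map $\alpha$ is bijective by (a) and Lemma~\ref{basic}(3).

For a $k[G]$-module $M$, applying $e\otimes1$ in length zero gives a chain map
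\[
\eta_M:B\bigl(A,(\tA\otimes M)^G\bigr)\to M,
\]
natural in $M$. We claim that it is a quasi-isomorphism. For $M=k$ this is
Lemma~\ref{basic}(1). Since $G$ is pro-$p$, a finite dimensional $M$ is an
iterated extension of copies of $k$, so the claim for $M$ follows from (b) and
the five lemma. It passes to directed unions, and hence holds for all $M$.

Take $M=C(G,k)$, with $(gf)(h)=f(g^{-1}h)$. Then $(\tA\otimes M)^G$ consists of
the functions $h\mapsto hu$ with $u\in\tA$. This identifies it with $\tA$ as a
dg $A$-module, and identifies $H^0(\eta_M)$ with $\beta$. Thus $\beta$ is
bijective.

Let $b=\alpha(P)$ and $\Delta b=\sum b'\otimes b''$. The definitions give
\[
\alpha=(1\otimes\eta)\Delta,\qquad
\Delta(gP)=(1\otimes g)\Delta P,\qquad
(1\otimes\alpha)\Delta P=\Delta b.
\]
Since $\eta(gQ)=\Phi(\alpha Q)(g)$ for every class $Q$, we obtain
$\alpha(gP)=\sum b'\,\Phi(b'')(g)$. Therefore
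\[
\Phi(b)(hg)=\eta(hgP)=\Phi(\alpha(gP))(h)=\sum\Phi(b')(h)\,\Phi(b'')(g).
\]
Finally, $\Phi(b)(1)=\eta(P)$ is the counit of $b$.
\end{proof}

\section{Bar complex of the Artin-Schreier DGA}\label{AS}

\subsection{\v Cech complex of the universal covering}
Let $X$ be a connected separated scheme of finite type over $\Fp$, with a
geometric point $\bar x\in X(K)$. Let $\{W_i\}_{i\in I}$ be a finite affine
open covering indexed by a totally ordered set. Fix $i_0$ such that $\bar x$
lies in $W_{i_0}$.

For an affine morphism $Y\to X$ and a non-empty $J\subset I$, let $\cO_Y(J)$ be
the ring of functions on the inverse image of $\bigcap_{j\in J}W_j$. Let
$\check C(Y)$ be the ordered \v Cech complex of these rings, with differential
$\delta$ and the cup product. The componentwise $p$-th power $F$ is an
endomorphism of this DGA. The \emph{Artin-Schreier DGA} is
$A(Y)=\check C(Y)\oplus\check C(Y)\xi$, with $\deg\xi=1$, $\xi^2=0$ and
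\begin{gather*}
\xi c=(-1)^{\deg c}F(c)\xi,\\
dc=\delta c+(-1)^{\deg c}(Fc-c)\xi,\qquad d(c\xi)=(\delta c)\xi
\end{gather*}
for $c\in\check C(Y)$. We put $A=A(X)$; this is the algebra
$\check C(I,AS(\mathcal W))$ of \cite{T1}.

Let $G$ be the maximal pro-$p$ quotient of $\pi_1(X,\bar x)$. Each open normal
subgroup $U\subset G$ corresponds to a pointed connected Galois covering
$Y_U\to X$ with group $G/U$ \cite[Expos\'e V]{SGA}. From now on
$Y=\varprojlim Y_U$, and $y\in Y(K)$ is its base point over $\bar x$. The group
$G$ acts on
\[
\tA=A(Y)=\varinjlim A(Y_U),
\]
and $\tA^G=A$. Let $\ev:\tA\to K$ be the ring homomorphism that sends
$u\in\tA^0$ to $u_{i_0}(y)$ and vanishes in positive degrees.

\begin{proposition}\label{conditions}
For every field $k$ of characteristic $p$, the DGA $\tA\otimes k$ satisfies
{\rm(a)} and {\rm(b)}.
\end{proposition}

\begin{proof}
(a) We may assume $k=\Fp$. A $0$-cocycle is a function $u$ on some $Y_U$ with
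$u^p=u$. It lies in $\Fp$ because $Y_U$ is connected. A $1$-cocycle $c+f\xi$ on
$Y_U$ satisfies
\[
c_{im}=c_{ij}+c_{jm},\qquad f_j-f_i=c_{ij}^p-c_{ij}.
\]
So the coverings $z_i^p-z_i=f_i$ glue, by $z_j-z_i=c_{ij}$, to a
$\mathbf Z/p$-torsor $Y'\to Y_U$. On $Y'$ we have $c+f\xi=dz$ with $z=(z_i)$.

The torsor corresponds to a character of $\pi_1(Y_U)$. Its kernel has finitely
many conjugates in $\pi_1(X)$, each normal of index $1$ or $p$ in $\pi_1(Y_U)$.
Their intersection is open and normal of $p$-power index in $\pi_1(X)$. Hence
$Y\to Y_U$ factors through $Y'$, and $c+f\xi$ is a coboundary in $\tA$.

(b) Left exactness is clear. Let $M\to M''$ be a surjection of finite
dimensional modules, and choose $U$ acting trivially on $M$. Each $\tA^n$ is a
finite product of rings $\cO_Y(J)$. So it suffices to lift $G/U$-invariants
along $R\otimes_{\Fp}M\to R\otimes_{\Fp}M''$, where $R=\cO_{Y_U}(J)$. The trace
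$R\to\cO_X(J)$ is surjective, as one sees after the faithfully flat base change
to $R$. Choose $r\in R$ of trace $1$. If $w$ is any lift of an invariant
element, then $\sum_{g\in G/U}g(rw)$ is an invariant lift.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Suppose that $\bar x$ lies over $x\in X(\Fp)$. Then $\ev|_A$ takes values in
$\Fp$ and is the augmentation defined by $x$. Choose an $\Fp$-linear map
$\ell:K\to\Fp$ with $\ell(1)=1$, and put $e=\ell\circ\ev$. For $a\in A$ and
$u\in\tA$ we have
\[
e(au)=\ell\bigl(\ev(a)\ev(u)\bigr)=e(a)e(u),
\]
so \eqref{e} holds. Theorem~\ref{comparison} and
Proposition~\ref{conditions} give an isomorphism of coalgebras
$H\simeq C(G,\Fp)$. This is (1).

A finite dimensional comodule over $C(G,\Fp)=\bigcup_U C(G/U,\Fp)$ is the same
as a finite dimensional representation of $G$. By Proposition~\ref{pro-p},
these are the unipotent representations of $\pi_1(X,\bar x)$, that is, the
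unipotent smooth \'etale $\Fp$-sheaves of finite rank. This is (2). \qed

\section{Shuffle product}\label{shuffle}

In this section $\bar x\in X(K)$ is arbitrary. We write $A_K=A\otimes K$ and
$\tA_K=\tA\otimes K$, and take for $e:\tA_K\to K$ the $K$-linear extension of
$\ev$. It is a ring homomorphism. Theorem~\ref{comparison} gives an isomorphism
of coalgebras
\[
\Phi:H_K:=H^0(B(A_K,K))\to C(G,K).
\]

\subsection{The quasi-shuffle product}
Each $\tA^n$ is a product of commutative rings; we write $\circ$ for its
componentwise multiplication. For $u\in\tA^0$ and $a,b\in A^1$ we have
\begin{align}
du&=tu-su, & au&=a\circ tu,\label{edge}\\
da&=l_1a+l_2a-r_1a-r_2a, & ab&=l_1a\circ l_2b-r_1a\circ r_2b,\label{face}
\end{align}
where $s,t:\tA^0\to\tA^1$ and $l_1,l_2,r_1,r_2:A^1\to A^2$ are linear maps that
preserve $\circ$. Namely,
\[
su=(u_i)_{i<j}+u\xi,\qquad tu=(u_j)_{i<j}+(Fu)\xi.
\]
For $a=c+f\xi$, the quadruple $(l_1a,l_2a,r_1a,r_2a)$ is
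$(c_{ij},c_{jm},c_{im},0)$ in the component $i<j<m$ of $\check C^2$, and
$(c_{ij},f_j,f_i,c_{ij}^p)$ in the component $i<j$ of $\check C^1\xi$. We
extend all these maps $K$-linearly.

Let $T=\bigoplus_n(A_K^1)^{\otimes n}\subset B(A_K,K)^0$. This is a cofree
conilpotent coalgebra. So there is a unique coalgebra map $*:T\otimes T\to T$
whose component of length one is
\[
[a]\otimes[\,]\mapsto a,\qquad[\,]\otimes[b]\mapsto b,\qquad
[a]\otimes[b]\mapsto a\circ b,
\]
and zero on all other pairs of words. It is the sum over all interleavings of
two words, where a letter of the first may be merged with a letter of the
second by $\circ$. For example, $[a]*[b]=[a|b]+[b|a]+[a\circ b]$.

By construction $\Delta$ is multiplicative for $*$. Moreover, let $r$ be a
multiplicative linear map from $(A_K^1,\circ)$ to a commutative algebra. Then
the map $\chi_r$ on $T$ given by
\[
\chi_r[\,]=1,\qquad\chi_r[a]=ra,\qquad\chi_r=0\ \text{ on longer words}
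\]
is multiplicative. We give tensor products the factorwise multiplication.

\begin{lemma}\label{cocycles}
Let $Z\subset T$ and $\tZ\subset T\otimes\tA_K^0$ be the subspaces of cocycles
of $B(A_K,K)$ and $B(A_K,\tA_K)$, respectively.
\begin{enumerate}
\item The map $Z\to H_K$ is surjective.
\item The map $1\otimes e:\tZ\to Z$ is bijective.
\item The space $\tZ$ is closed under multiplication.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As in \cite[\S4.4]{T1}, choose a complement $V$ of $dA_K^0$ in $A_K^1$. The
inclusion of the sub-DGA $A'=K\oplus V\oplus A_K^{\geq2}$ is a
quasi-isomorphism. By the length filtration, so is $B(A',K)\to B(A_K,K)$. Now
$B(A',K)^0\subset T$.

(2) The sub-DGA $A^+=K\oplus A_K^{\geq1}$ is connected, and we have
$Z=H^0(B(A^+,K))$ and $\tZ=H^0(B(A^+,\tA_K))$. Apply Lemma~\ref{basic}(3).

(3) Define $\kappa_l,\kappa_r:T\to A_K^2$ and
$\psi:T\otimes\tA_K^0\to\tA_K^1$ by
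\begin{gather*}
\kappa_l(w)=\sum\chi_{l_1}(w')\circ\chi_{l_2}(w''),\qquad
\kappa_r(w)=\sum\chi_{r_1}(w')\circ\chi_{r_2}(w''),\\
\psi(w\otimes u)=\chi_{\mathrm{id}}(w)\circ tu,
\end{gather*}
where $\Delta w=\sum w'\otimes w''$. These maps are multiplicative. By
\eqref{face}, $\kappa_l-\kappa_r$ sends $[a]$ to $da$, $[a|b]$ to $ab$, and all
other words to zero.

For $P\in T\otimes\tA_K^0$, the element $DP$ has one component in
$T\otimes\tA_K^1$ and one in $T\otimes A_K^2\otimes T\otimes\tA_K^0$. By
\eqref{edge} and the preceding sentence on $\kappa_l-\kappa_r$, they vanish
exactly when
\begin{align*}
(1\otimes\psi)(\Delta\otimes1)P&=(1\otimes s)P,\\
(1\otimes\kappa_l\otimes1\otimes1)(\Delta^{(2)}\otimes1)P
&=(1\otimes\kappa_r\otimes1\otimes1)(\Delta^{(2)}\otimes1)P,
\end{align*}
where $\Delta^{(2)}=(\Delta\otimes1)\Delta$. Both sides of both equations are
multiplicative in $P$.
\end{proof}

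\begin{theorem}\label{hopf}
The product $*$ preserves $Z$ and descends to $H_K$, and
$\Phi:H_K\to C(G,K)$ is an isomorphism of Hopf algebras. It identifies
$\{b\in H_K\mid b^p=b\}$ with $C(G,\Fp)=\Fp[[\pi_1(X,\bar x)]]^*$.
\end{theorem}

\begin{proof}
Lift $z_1,z_2\in Z$ to $P_1,P_2\in\tZ$. On $T\otimes\tA_K^0$, the maps
$1\otimes e$ and $\eta$ and the action of $G$ are multiplicative. Hence
$z_1*z_2=(1\otimes e)(P_1P_2)$ lies in $Z$, and
\[
\Phi(z_1*z_2)(g)=\eta(gP_1)\,\eta(gP_2)=\Phi(z_1)(g)\,\Phi(z_2)(g).
\]
Since $\Phi$ is injective on $H_K$, the class of $z_1*z_2$ depends only on the
classes of $z_1$ and $z_2$. Also $\Phi[\,]=1$. The last statement is immediate.
\end{proof}

\subsection{Comparison with the homotopy shuffle product}
The product of \cite[\S5.3]{T1} is defined on a second model $A^*$ of the
Artin-Schreier DGA. Order $\tilde I=I\times\{+,-\}$ lexicographically, and call
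a subset \emph{mixed} if both signs occur in it. To a non-empty
$S\subset\tilde I$ with image $J$ in $I$, attach $\cO_Y(J)^2$ if $S$ is mixed,
and $\cO_Y(J)$ otherwise. The transition maps are the restrictions, followed by
$u\mapsto(u,u)$ when passing from sign $+$ to a mixed set, and by
$u\mapsto(u,u^p)$ when passing from sign $-$ to a mixed set. Let $\tA^*$ be the
\v Cech DGA of this system, and $A^*=(\tA^*)^G$. We define $\ev$ using either
vertex over $i_0$.

\begin{proposition}\label{star}
Theorems \ref{main} and \ref{hopf} hold with $A^*$ in place of $A$. The
resulting product on $H^0$ is the one induced by the homotopy shuffle product
of \cite{T1}.
\end{proposition}

\begin{proof}
The proof of (b) is unchanged. The formulas \eqref{edge} and \eqref{face} hold
with the coface maps and $r_2=0$. For the first statement it remains to
check~(a).

Consider the ordinary \v Cech complex of $\cO_Y$ for the covering indexed by
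$\tilde I$, in which each open set is repeated. Let $Q$ be its subcomplex of
cochains supported on mixed sets. The quotient is $\check C(Y)^2$, and the map
to the quotient is the diagonal of $H^n(Y,\cO)$ on cohomology. So $H^0(Q)=0$,
and $H^{n+1}(Q)\simeq H^n(Y,\cO)$ with connecting map $(v,w)\mapsto v-w$.

Now $\tA^*$ is an extension of $\check C(Y)^2$ by $Q^2$, with connecting map
\[
(v,w)\mapsto(v-w,\ v-Fw).
\]
Its kernel and cokernel are those of $F-1$ on $H^n(Y,\cO)$. Up to sign, $F-1$
is the connecting map for the extension $\tA$ of $\check C(Y)$ by
$\check C(Y)\xi$. Thus (a) for $\tA$ implies (a) for $\tA^*$.

By Lemma~\ref{cocycles}(1), it suffices to compare the two products on $T$. The
homotopy shuffle product is a sum over interleavings in which $l$ letters of
one word and $m$ letters of the other are merged by a map $h^{l,m}$. In the
recursive definition of \cite[\S5.2]{T1}, $h^{l,m}=0$ for $l>1$, and for
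$m\geq1$ the map $h^{1,m}$ vanishes when its first argument has degree zero.
On letters of degree one the recursion therefore gives
$h^{1,1}(a\otimes b)=-a\circ b$ and $h^{1,m}=0$ for $m>1$. The minus sign comes
from the convention of \cite{T1}, in which the cocycle of a connection is
$1-\nabla$, whereas ours is $1+\nabla$. Multiplying words of length $n$ by
$(-1)^n$ passes between the conventions and turns this product into $*$.
\end{proof}

\section{Descent to $\Fp$}\label{descent}

Suppose again that $\bar x$ lies over $x\in X(\Fp)$. Everything in this section
applies to both $A$ and $A^*$. We have $H_K=H\otimes K$, and $*$ is defined
over $\Fp$, so $H$ is a Hopf algebra. The Frobenius conjugate of $y$ is again a
point of $Y$ over $\bar x$. Hence there is a unique $\sigma\in G$, the
Frobenius element of $x$, such that $\ev(\sigma u)=\ev(u)^p$ for all $u\in\tA$.

\begin{proposition}\label{twist}
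The isomorphism of Theorem \ref{hopf} identifies the Hopf algebra $H$ with
\[
\{f\in C(G,K)\mid f(\sigma g\sigma^{-1})=f(g)^p\text{ for all }g\in G\}.
\]
The algebras $H$ and $C(G,\Fp)$ are isomorphic if and only if $\sigma$ is
central in $G$.
\end{proposition}

\begin{proof}
Let $\varphi$ denote the $p$-th power map of the factor $K$ in any tensor
product with $K$. It commutes with $G$, and $e(\sigma\varphi u)=e(u)^p$ for
$u\in\tA_K$. Hence $\alpha(\sigma\varphi P)=\varphi\alpha(P)$ and
$\eta(\sigma\varphi P)=\eta(P)^p$. For $b=\alpha(P)$ we get
\[
\Phi(\varphi b)(\sigma g\sigma^{-1})=\eta(\sigma\varphi gP)=\Phi(b)(g)^p.
\]
Since $H$ is the fixed space of $\varphi$, the first statement follows.

If $\sigma$ is central, the displayed set is $C(G,\Fp)$. Conversely, suppose
that $f^p=f$ for all $f\in H$. Then every $f\in H$ is invariant under
conjugation by $\sigma$. As $H$ spans $C(G,K)$, the element $\sigma$ is
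central.
\end{proof}

\begin{example}
Let $X=\Spec\Fp[z]$ and $x=0$. Consider the covering
\[
v_1^p-v_1=1,\qquad v_2^p-v_2=z,\qquad v_3^p-v_3=v_1z.
\]
It is connected: $v_1$ generates $\mathbf F_{p^p}$, and a non-zero
$\Fp$-combination of $z$ and $v_1z$ has degree one, so is not of the form
$q^p-q$. Its automorphisms
\[
(v_1,v_2,v_3)\mapsto(v_1+a,\ v_2+b,\ v_3+av_2+c),\qquad a,b,c\in\Fp,
\]
form the Heisenberg group of order $p^3$, whose center is given by $a=b=0$. The
element $\sigma$ has $a=1$. So $H$ is not isomorphic to $C(G,\Fp)$ as an
algebra, and \cite[Theorem 5.7]{T1} must be replaced by Theorem~\ref{hopf} or
Proposition~\ref{twist}.

For $p=2$ this can be seen by hand. For $w=[\xi|z\xi]$ we have
$w*w=[\xi|z^2\xi]$, and
\[
w*w+w+[z\xi]=D\bigl([\xi|z]+[z]\bigr).
\]
The class of $[z\xi]$ is non-zero because $z$ is not of the form $q^2+q$. Thus
$w^2\neq w$ in $H$.
\end{example}

The twist reflects the fact that $x$ selects the fiber of the vector bundle
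attached to a local system, whereas $\bar x$ selects its \'etale stalk. The
same distinction arises for unit root $F$-isocrystals; compare
\cite[\S5]{HP}. In the proof of Theorem~\ref{main}, the functional $\ell$
identifies the two linearly, which is all that the coalgebra requires.

\section{Appendix: remarks on pro-$p$ completion}\label{appendix}

We recall the standard facts on $p$-groups used above. Let $\pi$ be a profinite
group with maximal pro-$p$ quotient $G$. We write
$\Fp[[\pi]]=\varprojlim_{U,n}\Fp[\pi/U]/\mathfrak a^n$, where $U$ runs over
open normal subgroups and $\mathfrak a$ is the augmentation ideal.

\begin{proposition}\label{pro-p}
\begin{enumerate}
\item A finite dimensional representation of $\pi$ over a field of
characteristic $p$ is an iterated extension of trivial representations if and
only if it factors through $G$.
\item The continuous dual of $\Fp[[\pi]]$ is $C(G,\Fp)$.
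\end{enumerate}
\end{proposition}

\begin{proof}
(1) If a finite $p$-group acts, the $\Fp$-span of a non-zero orbit is a finite
set of cardinality divisible by $p$. So it contains a non-zero fixed vector,
and we induct on the dimension. Conversely, unipotent matrices have $p$-power
order.

(2) By (1), the action of $\pi$ on $\Fp[\pi/U]/\mathfrak a^n$ factors through
$G$, and $\mathfrak a$ is nilpotent in the group algebra of a finite $p$-group.
Hence $\Fp[[\pi]]$ is the limit of the group algebras of the finite quotients
of $G$.
\end{proof}

\end{document}
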